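\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{res}[theorem]{Result}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm (\alph{enumi})}

\DeclareMathOperator{\PG}{PG}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{On the modular equality for tight sets of hyperbolic quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gavrilyuk's theorem that, if a tight set with parameter $x$ of
$\Q^+(2n+1,q)$ meets a generator $G$ in $w$ points, then $q+1$ divides
$\binom{x}{2}+w(w-x)$ for even $n$, and divides $w(w-x)$ for odd $n$.
The generators disjoint from $G$ meet the tight set in numbers of points that are all
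congruent modulo $q+1$, and the theorem follows by computing the variance of these numbers.
The argument uses only double counting and treats all ranks at once. In particular, it
reproves the modular equality of Gavrilyuk and Metsch for Cameron-Liebler line classes
in $\PG(3,q)$.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power, and write the vectors underlying the projective space $\PG(2n+1,q)$
as pairs $({\bf u},{\bf v})$ with ${\bf u},{\bf v}\in\mathbb{F}_q^{n+1}$.
The {\bf hyperbolic quadric} $\Q=\Q^+(2n+1,q)$ consists of the points at which the quadratic form
\[
f({\bf u},{\bf v}):={\bf u}\cdot{\bf v}=u_0v_0+\cdots+u_nv_n
\]
vanishes. The bilinear form of $f$ gives a {\bf polarity} $\perp$ of $\PG(2n+1,q)$.
Points $P,R$ of $\Q$ are {\bf collinear} if $R\in P^{\perp}$, that is, if they coincide or
span a line contained in $\Q$. All dimensions below are projective.
The maximal subspaces contained in $\Q$, called {\bf generators}, have dimension $n$
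and satisfy $G^{\perp}=G$; the {\bf rank} of $\Q$ is $n+1$.
We write $\theta_k:=(q^{k+1}-1)/(q-1)$ for the number of points of a $k$-subspace, $k\geq -1$.

A set $\T$ of points of $\Q$ is {\bf tight} with {\bf parameter} $x$, a non-negative integer,
if $|\T|=x\theta_n$ and
\begin{equation}\label{eq-tight}
|P^{\perp}\cap\T|=q^n|\{P\}\cap\T|+x\theta_{n-1}\quad\text{for every point $P$ of $\Q$}.
\end{equation}
Payne \cite{Payne}, for generalized quadrangles, and Drudge \cite{D}, for polar spaces of any rank,
defined these sets by equality in an upper bound on the number of their collinear pairs.
The description above is the usual equivalent one, see \cite[Theorem~8.1]{D} and \cite{BKLP}.

The basic problem is to decide which parameters occur. Most is known for $n=2$, where the
Klein correspondence identifies tight sets with the Cameron-Liebler line classes of
$\PG(3,q)$ \cite{CL,P91}. In this case Xiang, Yan and Zou \cite{XYZ} have recently shown that
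$x>2$ forces $x>\frac{19}{100}(q+1)^2$, and Gavrilyuk and Metsch \cite{GM} found a congruence
that excludes about half of all parameters. Related congruences are known for line classes
in spaces of higher dimension \cite{DBM} and for $m$-ovoids of elliptic quadrics \cite{GMP}.
Gavrilyuk \cite{G} extended the result of \cite{GM} to hyperbolic quadrics of every rank.

\begin{theorem}[Gavrilyuk \cite{G}]\label{theo-main}
Suppose that a tight set $\T$ with parameter $x$ of $\Q^+(2n+1,q)$ meets a generator $G$
in $w$ points. If $n$ is even, then
\begin{equation}\label{eq-even}
\binom{x}{2}+w(w-x)\equiv 0 \pmod{q+1},
\end{equation}
and if $n$ is odd, then
\begin{equation}\label{eq-odd}
w(w-x)\equiv 0 \pmod{q+1}.
\end{equation}
\end{theorem}

The proof in \cite{G} evaluates in two ways a sum of squares over the lines through a point.
One of the evaluations is an induction on the rank. It needs a quadratic identity for
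weighted tight sets, an eigenvector argument to carry the hypotheses of this identity to
quotient quadrics, and the computation of \cite{GM} as its base case.

The purpose of this note is to give a direct proof, which needs none of these steps.
We look at the numbers $|M\cap\T|$, where $M$ runs over the generators disjoint from $G$.
They are congruent to each other modulo $q+1$, and the number of such $M$ is a power of $q$.
Hence their variance is divisible by $(q+1)^2$, apart from a denominator that is a power of $q$.
A count of collinear pairs shows that this variance is $(q+1)N/q^{2n}$
for an explicit quadratic polynomial $N$ in $x$ and $w$. So $q+1$ divides $N$, and this
is the theorem once a factor $2$ is taken into account for odd $q$.

Several ingredients are not new, although we prove them here.
Lemma \ref{lemma-opp} is classical, see \cite[Sections~9.4 and~9.5]{BCN}.
Lemma \ref{lemma-adj} is a special case of a formula of Beukemann and Metsch
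\cite[Lemma~2.1]{BM}, and for $n=2$ it is the point-plane characterization of
Cameron-Liebler line classes \cite{P91}.
Counting collinear pairs of a tight set is also a step in \cite{G}, second moments of
intersection numbers are a standard tool (used for inequalities in \cite{XYZ}, for example),
and a count over the complements of a fixed subspace gives a congruence in \cite{DBM}.
What appears to be new is that the divisibility of one variance accounts for the whole of
Theorem \ref{theo-main}.

\section{The proof of Theorem \ref{theo-main}}

For $n=0$ the quadric has two points and the theorem is immediate, so let $n\geq 1$.
Two generators are {\bf adjacent} if they meet in an $(n-1)$-subspace.
We use two textbook facts \cite{pps}.

\begin{res}\label{res-pps}
The quadric $\Q=\Q^+(2n+1,q)$ has the following properties.
\begin{enumerate}
\item An $(n-1)$-subspace $H\subset\Q$ lies in exactly two generators,
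and their union is $H^{\perp}\cap\Q$.
\item The isometries of $f$ permute the generators transitively.
\end{enumerate}
\end{res}

Fix a generator $G$, and let $\Omega$ be the set of generators disjoint from $G$.

\begin{lemma}\label{lemma-opp}
The set $\Omega$ has the following properties.
\begin{enumerate}
\item $|\Omega|$ is a power of $q$. A point of $\Q\setminus G$ lies in $|\Omega|/q^n$
members of $\Omega$, and a line of $\Q$ disjoint from $G$ lies in $|\Omega|/q^{2n-1}$ of them.
\item For each $M\in\Omega$, there are generators $G=G_0,G_1,\ldots,G_{n+1}=M$ such that
consecutive ones are adjacent.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Result \ref{res-pps}(b), we may take $G$ to be the subspace ${\bf u}=0$.
The members of $\Omega$ are then the graphs $\{({\bf u},A{\bf u})\}$ of the matrices $A$
with ${\bf u}\cdot A{\bf u}=0$ for all ${\bf u}$, that is, of the alternating matrices of order $n+1$.
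Let $S\subset\Q$ be an $s$-subspace disjoint from $G$. After a substitution
$({\bf u},{\bf v})\mapsto(B{\bf u},B^{-\top}{\bf v})$, which preserves $f$ and $G$, it has a basis
$({\bf e}_i,{\bf v}_i)$, $0\leq i\leq s$, where the ${\bf e}_i$ are standard unit vectors.
The graph of $A$ contains $S$ exactly when the first $s+1$ columns of $A$ are
${\bf v}_0,\ldots,{\bf v}_s$. These columns are consistent with $A$ being alternating, since
$S\subset\Q$ gives ${\bf e}_i\cdot{\bf v}_i=0$ and
${\bf e}_i\cdot{\bf v}_j=-{\bf e}_j\cdot{\bf v}_i$. They leave free an alternating block
of order $n-s$. So $S$ lies in $q^{\binom{n-s}{2}}$ members of $\Omega$, and we take $s=-1,0,1$.

(b) Choose subspaces $\emptyset=S_0\subset S_1\subset\cdots\subset S_{n+1}=M$ with $\dim S_i=i-1$.
The subspace $S_i^{\perp}\cap G=\langle S_i,G\rangle^{\perp}$ has dimension $n-i$, so
$G_i:=\langle S_i,S_i^{\perp}\cap G\rangle$ is a generator.
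Both $G_i$ and $G_{i+1}$ contain the $(n-1)$-subspace $\langle S_i,S_{i+1}^{\perp}\cap G\rangle$,
and they are distinct because $G_i\cap M=S_i$ for each $i$.
\end{proof}

From now on, $\T$ is a tight set of $\Q$ with parameter $x$, and $w:=|G\cap\T|$.

\begin{lemma}\label{lemma-adj}
If $M$ and $M'$ are adjacent generators and $H:=M\cap M'$, then
\[
|M\cap\T|+|M'\cap\T|=x+(q+1)|H\cap\T|.
\]
\end{lemma}
\begin{proof}
We count the collinear pairs in $H\times\T$. By Result \ref{res-pps}(a), a point of $\T$ is
collinear with all $\theta_{n-2}+q^{n-1}$ points of $H$ if it lies in $M\cup M'$, and with
$\theta_{n-2}$ of them otherwise. Comparing with Eq.~(\ref{eq-tight}) summed over $P\in H$, we get
\[
x\theta_n\theta_{n-2}+q^{n-1}|(M\cup M')\cap\T|=q^n|H\cap\T|+x\theta_{n-1}^2.
\]
As $\theta_{n-1}^2-\theta_n\theta_{n-2}=q^{n-1}$, this says that
$|(M\cup M')\cap\T|=q|H\cap\T|+x$. Now add $|H\cap\T|$ to both sides.
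\end{proof}

For $M\in\Omega$, put $w_M:=|M\cap\T|$. The next two lemmas give the value of the variance
\[
\sigma^2:=\frac{1}{|\Omega|}\sum_{M\in\Omega}w_M^2-\Big(\frac{1}{|\Omega|}\sum_{M\in\Omega}w_M\Big)^2
\]
and a divisibility property of it.

\begin{lemma}\label{lemma-var}
We have $q^{2n}\sigma^2=(q+1)N$, where
\begin{equation}\label{eq-N}
N:=\theta_n\,x(q^n-x)+2w(x-w)-(q+1)\,w(q^n-w).
\end{equation}
\end{lemma}
\begin{proof}
Put $t:=|\T\setminus G|=x\theta_n-w$ and $c:=q^n+x\theta_{n-1}$, so that each point of $\T$ is
collinear with $c$ points of $\T$. Let $E$ be the number of ordered pairs $(P,R)$ of distinct
collinear points of $\T$ whose line is disjoint from $G$. By Lemma \ref{lemma-opp}(a), the
averages of $w_M$ and of $w_M(w_M-1)$ over $\Omega$ are $t/q^n$ and $E/q^{2n-1}$, respectively. Hence
\begin{equation}\label{eq-var}
q^{2n}\sigma^2=qE+t(q^n-t).
\end{equation}

To find $E$, let $P\in\T\setminus G$. Then $H_P:=P^{\perp}\cap G$ is a hyperplane of $G$, and
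$G_P:=\langle P,H_P\rangle$ is a generator adjacent to $G$. A line of $\Q$ through $P$ meets $G$
if and only if it lies in $G_P$. By Lemma \ref{lemma-adj}, the number of choices for $R$ is therefore
\[
c-|G_P\cap\T|=c-x+w-(q+1)|H_P\cap\T|.
\]
The sum of $|H_P\cap\T|$ over $P\in\T\setminus G$ counts the collinear pairs in
$(\T\setminus G)\times(\T\cap G)$. It equals $w(c-w)$, since each of the $w$ points of $\T\cap G$ is
collinear with $c-w$ points of $\T\setminus G$. Thus
\[
E=t(c-x+w)-(q+1)w(c-w).
\]
We insert this in Eq.~(\ref{eq-var}) and use $qc=q^{n+1}+t+w-x$, which follows from
$q\theta_{n-1}=\theta_n-1$:
\begin{align*}
q^{2n}\sigma^2&=t\big(qc-qx+qw+q^n-t\big)-(q+1)w(qc-qw)\\
&=(q+1)\Big(t(q^n-x+w)-w\big(q^{n+1}+t-x-(q-1)w\big)\Big)\\
&=(q+1)\Big(t(q^n-x)-w\big(q^{n+1}-x-(q-1)w\big)\Big).
\end{align*}
With $t=x\theta_n-w$, the last factor is $N$.
\end{proof}

Let $m:=q+1$ if $q$ is even, and $m:=2(q+1)$ if $q$ is odd.

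\begin{lemma}\label{lemma-div}
The integer $|\Omega|^2\sigma^2$ is divisible by $m(q+1)$.
\end{lemma}
\begin{proof}
Along the sequence of Lemma \ref{lemma-opp}(b), Lemma \ref{lemma-adj} gives
$|G_{i+1}\cap\T|\equiv x-|G_i\cap\T|\pmod{q+1}$. So $w_M=a+(q+1)y_M$ with integers $y_M$, where
$a=w$ if $n$ is odd and $a=x-w$ if $n$ is even. Adding a constant does not change a variance, hence
\[
|\Omega|^2\sigma^2=(q+1)^2\Big(|\Omega|\sum_{M\in\Omega}y_M^2-\big(\sum_{M\in\Omega}y_M\big)^2\Big).
\]
If $q$ is odd, then so is $|\Omega|$, and the last factor is even because $y^2\equiv y\pmod 2$
for every integer $y$.
\end{proof}

It remains to compare Lemmas \ref{lemma-var} and \ref{lemma-div}. They show that $m(q+1)$ divides
$|\Omega|^2(q+1)N$. Since $|\Omega|$ is a power of $q$, it is coprime to $m$, and so
\[
N\equiv 0\pmod m.
\]
For every integer $y$, the number $(q+1)y(q^n-y)$ is a multiple of $m$, as $y(q^n-y)$ is even when
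$q$ is odd. Modulo $m$, we may therefore drop the last term of Eq.~(\ref{eq-N}) and replace
$\theta_n$ by its residue modulo $q+1$, which is $0$ for odd $n$ and $1$ for even $n$.
For odd $n$, this leaves
\[
2w(x-w)\equiv 0\pmod m.
\]
For even $n$, we also have $q^n\equiv 1\pmod m$, because $m$ divides $q^2-1$, and we are left with
\[
x(1-x)+2w(x-w)=-2\left(\binom{x}{2}+w(w-x)\right)\equiv 0\pmod m.
\]
Finally, an integer $k$ with $m\mid 2k$ is divisible by $q+1$. This gives
Eqs.~(\ref{eq-odd}) and (\ref{eq-even}), and Theorem \ref{theo-main} is proved. \qed

\end{document}
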